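# A short proof of the brick version of Auslander's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sentieri proved that a finite dimensional algebra is τ-tilting finite if and only if all its bricks are finitely generated. We give a proof of about one page. The infinite dimensional brick is built like an algebraic closure, by a cardinality bound and Zorn's lemma. No derived categories, Grothendieck hearts, cosilting modules or purity are used.

## 1. Introduction

Let Λ be a finite dimensional algebra over an arbitrary field k. A Λ-module, of any dimension, is a *brick* if its endomorphism ring is a division ring. The algebra is *τ-tilting finite* if it has only finitely many basic τ-tilting modules up to isomorphism.

**Theorem** (Sentieri [Se1]). *Λ is τ-tilting finite if and only if every brick over Λ is finitely generated.*

### Previous work

The simplest proof I know of is Sentieri's. For a τ-tilting infinite algebra he takes a maximal non-functorially finite torsion class and shows that it has no upper cover. He extends it to all modules, and finds the brick as a simple object in the heart of the Happel–Reiten–Smalø t-structure. This requires four substantial results:

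- the heart is a Grothendieck category (Parra–Saorín [PS]);
- finite dimensional torsion-free modules are finitely presented in the heart (Parra–Saorín–Virili [PSV]);
- the classification of the simple objects of the heart (Angeleri Hügel–Herzog, see [AHL]);
- the bijection between upper covers and minimal extending modules (Barnard–Carroll–Zhu [BCZ]).

His proof of the other implication uses definable classes and the unique extension of a functorially finite torsion pair to all modules.

As noted in [Se1], the required simple objects can also be obtained by model-theoretic arguments of Herzog. The recent survey [An, §9] presents the theorem through Sentieri's torsion classes without upper covers. The elementary treatments [En, Ri, Se2] of bricks and torsion classes concern objects of finite length. Schlegel [Sc] obtains even a generic brick, but assumes that k is algebraically closed and that the Krull–Gabriel dimension is defined.

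### What is new

The contribution is a proof of the full theorem that uses none of this machinery.

The main new step is Lemma 4, whose proof uses no representation theory. It produces an infinite dimensional brick from any family of finite dimensional modules in which nonzero maps are injective and no member is maximal. Finding such a family takes a few lines. The other implication is one tensor product computation.

Section 3 is the complete proof. It quotes three standard facts about finite dimensional modules, all of which [Se1] also uses. To show that no difficulty is hidden there, the appendix proves the two non-classical ones directly, without mutation.

Some ideas are borrowed. The choice of a maximal non-functorially finite torsion class is Sentieri's. The modules called 𝒯-minimal below are the simple objects of a torsion-free class, and families as in Lemma 4(i) are monobricks; both notions are studied by Enomoto [En]. Lemma 3 is the counterpart of Sentieri's result on upper covers.

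## 2. Conventions and quoted facts

Modules are left modules. A module is finitely generated exactly when it is finite dimensional, and such modules form the category mod Λ.

A *torsion class* is a class 𝒯 ⊆ mod Λ that contains 0 and is closed under quotients and extensions. A *torsion-free class* is defined in the same way with submodules in place of quotients. The assignment

𝒯 ↦ 𝒯<sup>⊥</sup> = {X ∈ mod Λ : Hom(𝒯, X) = 0}

is an inclusion-reversing bijection from torsion classes to torsion-free classes.

We write ⟨𝒯, X⟩ for the smallest torsion class containing 𝒯 and X. For Y ∈ mod Λ, the classes Fac Y and Sub Y consist of the quotients and the submodules, respectively, of finite direct sums of copies of Y.

**(A)** (Auslander–Smalø, Smalø; see [Sm] and [AIR, Prop. 1.1].) *A torsion class 𝒯 is functorially finite if and only if 𝒯 = Fac Y for some Y ∈ mod Λ, if and only if 𝒯<sup>⊥</sup> = Sub C for some C ∈ mod Λ.*

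**(B)** ([DIJ, Thm. 3.8].) *Λ is τ-tilting finite if and only if every torsion class is functorially finite.*

**(C)** (A special case of [DIJ, Thm. 3.1].) *If 𝒯 ⊊ 𝒰 are torsion classes, 𝒰 is functorially finite and 𝒯 is not, then some torsion class lies strictly between them.*

Put D = Hom<sub>k</sub>(−, k). For C ∈ mod Λ and any module M, the tensor–Hom adjunction gives

Hom(M, C) ≅ D(DC ⊗<sub>Λ</sub> M).  (∗)

## 3. The proof

### The τ-tilting finite case

**Proposition 1.** *If Λ is τ-tilting finite, then every brick is finite dimensional.*

*Proof.* Suppose that B is an infinite dimensional brick. The class ℱ = {X ∈ mod Λ : Hom(B, X) = 0} is a torsion-free class. It contains every finite dimensional submodule of B, because nonzero endomorphisms of B are surjective. By (A) and (B), ℱ = Sub C for some C ∈ ℱ. By (∗), DC ⊗<sub>Λ</sub> B = 0.

Fix 0 ≠ b ∈ B. Tensor products commute with direct limits, and DC is finite dimensional. So there is a finite dimensional submodule X ⊆ B containing b such that λ ⊗ b = 0 in DC ⊗<sub>Λ</sub> X for all λ ∈ DC.

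For any φ: X → C, applying the functional λ ⊗ x ↦ λ(φ(x)) gives λ(φ(b)) = 0 for all λ. Thus every map X → C kills b. This contradicts X ∈ ℱ = Sub C. ∎

### The τ-tilting infinite case

Let 𝒯 be a torsion class. Call X ∈ mod Λ **𝒯-minimal** if X ∉ 𝒯 but X/U ∈ 𝒯 for every nonzero submodule U.

**Lemma 2.**

(a) *Every V ∈ mod Λ outside 𝒯 has a 𝒯-minimal quotient.*

(b) *If X is 𝒯-minimal, then Hom(𝒯, X) = 0, and every nonzero map from X to a module M with Hom(𝒯, M) = 0 is injective.*

(c) *If X and Z are 𝒯-minimal and Z ∈ ⟨𝒯, X⟩, then X embeds in Z.*

*Proof.* (a) Take a quotient of least dimension outside 𝒯.

(b) If a nonzero submodule U of X were in 𝒯, then X/U ∈ 𝒯 would give X ∈ 𝒯. So Hom(𝒯, X) = 0. The image of a non-injective map X → M lies in 𝒯, so it is zero.

(c) Otherwise Hom(X, Z) = 0 by (b). The torsion class {V ∈ mod Λ : Hom(V, Z) = 0} then contains 𝒯 and X, hence Z. This is absurd, as Z ≠ 0. ∎

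**Lemma 3.** *If Λ is τ-tilting infinite, there is a torsion class 𝒯 ≠ mod Λ such that every 𝒯-minimal module embeds properly in another.*

*Proof.* By (A) and (B), some torsion class is not of the form Fac Y. The union of a chain of such classes is again such a class: if the union were Fac Y, so would be any member containing Y. By Zorn's lemma there is a maximal one, 𝒯. It differs from mod Λ = Fac Λ.

Let X be 𝒯-minimal. By maximality, ⟨𝒯, X⟩ is functorially finite. So (C) gives a torsion class 𝒱 with 𝒯 ⊊ 𝒱 ⊊ ⟨𝒯, X⟩, and in particular X ∉ 𝒱. By Lemma 2(a), 𝒱 contains a 𝒯-minimal module Z. By Lemma 2(c), X embeds in Z. The embedding is proper because Z ∈ 𝒱 and X ∉ 𝒱. ∎

**Lemma 4.** *Let ℳ be a nonempty class of nonzero finite dimensional modules, closed under isomorphism, such that*

(i) *every nonzero map between members of ℳ is injective;*

(ii) *every member of ℳ embeds properly in another.*

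*Then some directed union of members of ℳ is an infinite dimensional brick.*

*Proof.* Let ℒ be the class of nonzero modules in which every finite subset lies in a submodule belonging to ℳ. It contains ℳ and is closed under unions of nonempty chains.

*Step 1: every nonzero map φ: L → L′ between members of ℒ is injective.* Suppose φ(a) ≠ 0 and φ(b) = 0. Choose X ⊆ L in ℳ containing a and b, and X′ ⊆ L′ in ℳ containing φ(X). The restriction X → X′ is nonzero, so b = 0 by (i).

*Step 2: the members of ℒ have bounded cardinality.* Consider the triples (X, x, y), where X runs through a set of representatives of the isomorphism classes in ℳ and x, y ∈ X. Let κ be an infinite cardinal that is at least the number of these triples.

Let L ∈ ℒ and fix 0 ≠ b ∈ L. For each a ∈ L there are a triple (X, x, y) and a map φ: X → L with φ(x) = b and φ(y) = a. By Step 1, two maps X → L that agree on x ≠ 0 are equal. So the triple determines a, and |L| ≤ κ.

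*Step 3: a maximal member of ℒ is a brick.* Fix a set Ω with |Ω| > κ. Order the members of ℒ whose underlying set is contained in Ω by the relation "is a submodule of". By Zorn's lemma there is a maximal one, B.

Every embedding ι: B → L with L ∈ ℒ is surjective. Indeed, |L| ≤ κ < |Ω ∖ B|, so we may rename the elements of L to make L a subset of Ω and ι an inclusion. Maximality then gives L = B.

Together with Step 1, this shows that every nonzero endomorphism of B is bijective. If B were finite dimensional, it would belong to ℳ, and (ii) would give a non-surjective embedding. ∎

**Proof of the Theorem.** One implication is Proposition 1. If Λ is τ-tilting infinite, take 𝒯 as in Lemma 3 and let ℳ be the class of 𝒯-minimal modules. It is nonempty by Lemma 2(a), satisfies (i) by Lemma 2(b), and satisfies (ii) by Lemma 3. Lemma 4 gives a brick that is not finitely generated. ∎

**Remarks.** (1) The members of ℳ are bricks of unbounded finite dimension. So the proof also gives the brick version of the first Brauer–Thrall theorem, due to Schroll and Treffinger [ST].

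(2) The union of an arbitrary infinite chain in ℳ need not be a brick. For the Kronecker algebra one can take ℳ to be the indecomposable preprojective modules. The representation k[t] ⇉ k[t], with maps 1 and t, is such a union, and its endomorphism ring is k[t]. One must enlarge it to k(t) ⇉ k(t) to get a brick.

## Appendix. Direct proofs of (B) and (C)

This appendix is not needed by a reader who accepts [DIJ]. It uses only Lemma 2, fact (A), and the following translation of the definition.

**(A′)** *Λ is τ-tilting finite if and only if it has finitely many functorially finite torsion classes.*

Indeed, these classes correspond bijectively to the basic support τ-tilting modules, and each of those is a summand of a τ-tilting module [AIR, Thms. 2.7 and 2.10].

The product in Step 1 below adapts an argument of Lenzing [Le], and the module M is modelled on the critical modules of [AHL].

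### Proof of (C)

Write 𝒰 = Fac Y, and suppose that no torsion class lies strictly between 𝒯 and 𝒰. Choose a 𝒯-minimal module X ∈ 𝒰. The modules with a finite filtration whose factors lie in 𝒯 or are isomorphic to X form a torsion class. This class must be 𝒰, so Y has such a filtration.

Call an element of a module *torsion* if it lies in a submodule belonging to 𝒯.

*Step 1: construction of a module M.* Let (T<sub>i</sub>, x<sub>i</sub>) run through all pairs with T<sub>i</sub> ∈ 𝒯 and x<sub>i</sub> ∈ T<sub>i</sub>, up to isomorphism. Put N = ∏ T<sub>i</sub> and n = (x<sub>i</sub>). If n lay in a submodule T ∈ 𝒯, the projections T → T<sub>i</sub> would show that 𝒯 = Fac T. So n is not torsion.

Choose a submodule K ⊆ N maximal such that n + K is not torsion in N/K. Zorn's lemma applies because each T ∈ 𝒯 is finitely presented: for a chain (K<sub>α</sub>), a map T → N/⋃K<sub>α</sub> that hits the class of n lifts to a map T → N/K<sub>α</sub> that hits the class of n, for large α.

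Put M = N/K and m = n + K. Then m is not torsion, but it becomes torsion in M/U for every nonzero submodule U. Since 𝒯 is closed under extensions, no such U lies in 𝒯. Thus Hom(𝒯, M) = 0.

*Step 2: M contains two distinct copies of X.* Suppose M were finite dimensional. Then DM is finitely presented, so DM ⊗<sub>Λ</sub> N ≅ ∏ (DM ⊗<sub>Λ</sub> T<sub>i</sub>). Each factor is zero by (∗), so Hom(N, M) = 0 by (∗) again. This is absurd, as M is a nonzero quotient of N. Hence M is infinite dimensional.

Let y<sub>1</sub>, …, y<sub>d</sub> be a basis of Y. Every element of T<sub>i</sub> ∈ Fac Y has the form Σ φ<sub>j</sub>(y<sub>j</sub>) with φ<sub>1</sub>, …, φ<sub>d</sub> ∈ Hom(Y, T<sub>i</sub>). The same then holds for N, coordinate by coordinate, and hence for M. So Hom(Y, M) is infinite dimensional.

By the filtration of Y, the space Hom(X, M) is infinite dimensional too. Its nonzero elements are injective by Lemma 2(b), and they cannot all have the same image. So M has distinct submodules X<sub>1</sub> and X<sub>2</sub> isomorphic to X.

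*Step 3: the contradiction.* After possibly swapping X<sub>1</sub> and X<sub>2</sub>, there is a module V with

X<sub>1</sub> ⊊ V ⊆ M and V/X<sub>1</sub> ∈ 𝒯.

If m ∉ X<sub>1</sub>, this holds because m becomes a nonzero torsion element of M/X<sub>1</sub>. If m ∈ X<sub>1</sub> ∩ X<sub>2</sub>, take V = X<sub>1</sub> + X<sub>2</sub>; then V/X<sub>1</sub> is a nonzero proper quotient of X<sub>2</sub>.

Now V ∈ 𝒰, and V ∉ 𝒯 because Hom(𝒯, M) = 0. Let Z be a 𝒯-minimal quotient of V. Then ⟨𝒯, Z⟩ = 𝒰 contains X, so dim Z ≤ dim X by Lemma 2(c).

The composite X<sub>1</sub> → V → Z is nonzero, since Z is not a quotient of V/X<sub>1</sub> ∈ 𝒯. It is therefore injective, and hence bijective. So the kernel of V → Z is a complement to X<sub>1</sub> in V. This kernel is a nonzero submodule of M isomorphic to V/X<sub>1</sub> ∈ 𝒯, contradicting Step 1. ∎

### Proof of (B)

Suppose some torsion class is not functorially finite. By Zorn's lemma, as in the proof of Lemma 3, there is a maximal such class 𝒯. Repeated use of (C) gives an infinite chain mod Λ ⊋ 𝒱<sub>1</sub> ⊋ 𝒱<sub>2</sub> ⊋ ⋯ of torsion classes strictly containing 𝒯. All of them are functorially finite, so Λ is τ-tilting infinite by (A′).

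Conversely, suppose all torsion classes are functorially finite. An ascending chain of torsion classes has union Fac Y, so it stabilises. By (A) the same holds for torsion-free classes, so descending chains of torsion classes also stabilise. It remains to deduce that there are finitely many torsion classes (compare [Ri]), which we do by bisection.

Let [𝒯, 𝒰] be an infinite interval of torsion classes. Choose a nonzero Z ∈ 𝒰 with Hom(𝒯, Z) = 0, of least dimension; such modules exist by Lemma 2. Let 𝒱 be in the interval. By the choice of Z, any nonzero map from a member of 𝒱 to Z is surjective. So either Z ∈ 𝒱 or Hom(𝒱, Z) = 0.

The interval is therefore the union of the two proper subintervals

[⟨𝒯, Z⟩, 𝒰] and [𝒯, {U ∈ 𝒰 : Hom(U, Z) = 0}],

and one of them is infinite. On repeating this step, one of the two endpoints moves infinitely often, contradicting the chain conditions. So [0, mod Λ] is finite, and Λ is τ-tilting finite by (A′). ∎
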